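# Black Holes, Hurwitz Class Numbers, and False Theta Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the form of the function counting duality classes of attractor black holes, of all charges, in every four-dimensional $\mathcal N=4$ model with vector multiplets. It is built from weight 2 Eisenstein series, Zagier's weight 3/2 mock modular form, and false theta functions. We give closed formulae for CHL models, where false theta functions do occur. For Calabi–Yau threefolds, the analogous count can be a $q$-series only if the moduli space is locally symmetric.

## 1 Introduction

Much of the evidence that number theory has a place in quantum gravity comes from counting problems. The microstates of a supersymmetric black hole are counted by modular and mock modular forms [1]. One can also count the black holes themselves. The attractor mechanism ties the moduli at a BPS horizon to the charges [2], and Moore showed that on $K3\times T^2$ the attractors are governed by binary quadratic forms [3]. Summing over them, Kachru and Tripathy [4] obtained the generating function of Hurwitz class numbers,
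$$\mathcal H(\tau)=\sum_{d>0}H(d)\,q^d,\qquad q=e^{2\pi i\tau}.$$
By Zagier's theorem [5], $\mathcal H-\frac1{12}$ is a mock modular form of weight 3/2.

They asked whether other compactifications behave in the same way. Benjamin, Kachru, Ono and Rolen [6] later put the question this way:

> *"What is the generalization of this story to CHL strings?"*

They also asked about Calabi–Yau threefolds of generic holonomy. Subsequent work related attractors in other models to higher composition laws [7], but to our knowledge it left the modularity of these counts open. Even on $K3\times T^2$ the count is incomplete. The series $\mathcal H$ sees only charges of torsion one, and omits the other orbits classified by Banerjee and Sen [8].

This paper treats all charges and all $\mathcal N=4$ models with vector multiplets. Graded by torsion and discriminant, the count is a finite sum of products of weight 2 and weight 3/2 objects (Theorem 1). Graded by entropy alone, it is never mock modular of weight 3/2 (Theorem 2). We evaluate it for the prime CHL models, and show that the $\mathbb Z_4$ model requires a false theta function (Theorem 3). Finally, we show that nothing of this form exists for a Calabi–Yau threefold unless its moduli space is locally symmetric (Theorem 4).

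## 2 Attractors in $\mathcal N=4$ compactifications

With $n_v\ge1$ vector multiplets, a charge is a pair $\gamma=(Q,P)$ of vectors in a rational quadratic space $V$ of signature $(6,n_v)$. Matrices act on such pairs from the right. By an **$\mathcal N=4$ model** we mean the following data:

- an even lattice $\Lambda\subset V$ (rescaling the form if necessary), and a charge lattice $L$ of finite index in $\Lambda\oplus\Lambda$;
- a duality group $\Gamma$ of finite index in $SL(2,\mathbb Z)\times O(\Lambda)$, preserving $L$.

We assume that $\Gamma_T=\Gamma\cap O(\Lambda)$ is a congruence subgroup. That is, for some $M$ it contains all isometries that are $\equiv1 \bmod M$ and have determinant and spinor norm 1. We take $M$ divisible by 6 and by the primes dividing $\det\Lambda$, and such that $M(\Lambda\oplus\Lambda)\subset L$.

This covers $K3\times T^2$ and the CHL orbifolds, with either the manifest duality group or the larger one seen by BPS couplings [9, 10]. We do not divide by Fricke dualities, which lie outside $SL(2,\mathbb Z)$.

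The BPS attractors correspond to the set $L^+$ of charges spanning a positive definite plane. Call a pair $x=(x_1,x_2)$ **primitive** if it extends to a basis of $\Lambda$, and attach to it the binary form
$$T_x=[\,x_1^2/2,\ x_1\cdot x_2,\ x_2^2/2\,].$$
Every $\gamma\in L^+$ can be written as $xB$, with $x$ primitive and $B$ an integer matrix of positive determinant. This is unique up to $(x,B)\mapsto(xg,g^{-1}B)$ for $g\in SL(2,\mathbb Z)$. We therefore have two duality invariants,
$$I(\gamma)=\det B,\qquad d(\gamma)=-\operatorname{disc}T_x .$$
The first is the torsion $\gcd(Q\wedge P)$ of [11]. The squared entropy is proportional to
$$Q^2P^2-(Q\cdot P)^2=I^2d.$$

In general, many T-duality orbits share the same form $T_x$. Their number, however, is periodic.

**Lemma 1.** *Let $C\subset(\Lambda/M\Lambda)^2$ be $\Gamma_T$-stable. For a positive definite integral form $T$, let $\varphi_C(T)$ be the number of $\Gamma_T$-orbits of primitive pairs $x$ with $T_x=T$ and $x \bmod M\in C$. Then $\varphi_C(T)$ is finite, and depends only on $T$ modulo a fixed integer.*

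*Proof. Step 1: large primes.* Let $\ell\ge5$, and let $\Lambda'$ be an even $\mathbb Z_\ell$-lattice whose form has rank at least 3 modulo $\ell$. Let $x,x'$ be primitive pairs in $\Lambda'^*$ with the same inner products and with $x\equiv x' \bmod \Lambda'$. We claim that a product of reflections in vectors of $\Lambda'$ of unit norm takes $x'$ to $x$.

We move $x_1'$ first, and then $x_2'$. Put $Y=\Lambda'$ at the first stage and $Y=\Lambda'\cap x_1^\perp$ at the second, so that $x_i-x_i'\in Y$. On $Y/\ell Y$, the polynomials $y^2$, $y\cdot x_i$ and $y\cdot x_i'$ are nonzero. Their product has degree $4<\ell$, so some $y\in Y$ makes all three units.

If $(x_i-x_i')^2/2=x_i\cdot(x_i-x_i')$ is a unit, reflect in $x_i-x_i'$. Otherwise first reflect $x_i'$ in $y$, which changes this quantity by a unit. This proves the claim.

For $\ell\nmid M$ we apply the claim to the unimodular lattice $\Lambda_\ell=\Lambda\otimes\mathbb Z_\ell$, of rank at least 7. The complement of $x$ has rank at least 3 modulo $\ell$, so it contains vectors with norms in both unit square classes. Using their reflections, we can make the determinant and spinor norm equal to 1. Thus $\mathrm{Spin}(\Lambda_\ell)$ is transitive on primitive pairs with a given form. Every form occurs, because $\Lambda_\ell$ contains two hyperbolic planes.

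*Step 2: passage to the primes dividing $M$.* Let $X$ be the compact set of tuples $(x_\ell)_{\ell\mid M}$ of primitive pairs whose residue lies in $C$. Let $K$ be the closure of $\Gamma_T$ in $\prod_{\ell\mid M}O(\Lambda_\ell)$. We show that the orbits counted by $\varphi_C(T)$ correspond bijectively to the $K$-orbits in $X$ with form $T$.

Indefinite rational forms in at least five variables are isotropic. So $V$ contains a rational pair $x^0$ with form $T$, and its complement, of signature $(4,n_v)$, has reflections of every spinor norm. By Witt's theorem, $G=\mathrm{Spin}(V)$ is transitive on pairs with form $T$, both over $\mathbb Q$ and over each $\mathbb Q_\ell$.

The group $G$ and the stabilizer $G_x$ of such a rational pair are simply connected, almost simple, and noncompact over $\mathbb R$. By strong approximation [12], their rational points are dense in their finite adelic points. Let $\tilde K\subset G(\mathbb A_f)$ be the subgroup preserving $\Lambda$ and acting trivially modulo $M$. Then $G(\mathbb Q)\cap\tilde K$ maps into $\Gamma_T$. Hence $K$ contains the image of $\tilde K$, which is open, and $K$ is the product of this image with $\Gamma_T$.

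For surjectivity, extend a point of $X$ with form $T$ by primitive pairs at the remaining primes, equal to $x^0$ at almost all of them. Write the result as $kg_0x^0$, with $k\in\tilde K$ and $g_0\in G(\mathbb Q)$. Then $g_0x^0$ is a primitive integral pair in the required $K$-orbit.

For injectivity, let $x,x'$ be integral pairs in the same $K$-orbit. After moving $x$ by $\Gamma_T$, Step 1 gives $x'=kx$ with $k\in\tilde K$. Also $x'=g_0x$ with $g_0\in G(\mathbb Q)$. Write $g_0^{-1}k=g_1k'$ with $g_1\in G_x(\mathbb Q)$ and $k'\in\tilde K$. Then $g_0g_1\in G(\mathbb Q)\cap\tilde K$ takes $x$ to $x'$.

*Step 3: periodicity.* The map $x\mapsto T_x$ is a submersion on linearly independent pairs, and the kernel of its differential is $\mathfrak{so}(V)x$. If $s$ is a local section through a point of $X$, then $(k,T)\mapsto k\,s(T)$ is therefore a submersion. It follows that
$$K\backslash X\longrightarrow\prod_{\ell\mid M}\mathbb Z_\ell^3$$
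is a local homeomorphism. Both spaces are compact and Hausdorff, so the size of the fibres is finite and locally constant. A locally constant function on the target is periodic. ∎

## 3 The black hole counting function

We weight a charge by $w(\gamma)=2/|\Gamma_\gamma^S|$, where $\Gamma_\gamma^S$ is the image of its stabilizer in $SL(2,\mathbb Z)$. This image is finite, and for torsion one on $K3\times T^2$ we recover the Hurwitz weight. With $u=e^{2\pi i\rho}$, set
$$\mathcal Z(\rho,\tau)=\sum_{\gamma\in\Gamma\backslash L^+}w(\gamma)\,u^{I(\gamma)}q^{d(\gamma)} .$$
On $K3\times T^2$, the coefficient of $u$ is the function of [4].

By a mock modular form we mean, up to its constant term, the holomorphic part of a harmonic Maass form on a congruence subgroup with at most polynomial growth at the cusps. The functions $\mathcal H(n^2\tau+r)$, with $n\ge1$ and $r\in\mathbb Q$, are examples of weight 3/2.

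By a **false theta series** we mean
$$\sum_{m\ge1}m\,\lambda(m)\,q^{km^2},$$
where $k$ is a positive integer and $\lambda$ is periodic and *even*. An odd $\lambda$ would give an ordinary theta function.

**Theorem 1.** *In every $\mathcal N=4$ model, $\mathcal Z$ is a finite sum*
$$\mathcal Z(\rho,\tau)=\sum_j e_j(\rho)\,\big(h_j(\tau)+f_j(\tau)\big).$$
*Each $e_j$ is a quasimodular Eisenstein series of weight 2 with its constant term removed. Each $h_j$ is a linear combination of the functions $\mathcal H(n^2\tau+r)$. Each $f_j$ is a sum of false theta series.*

The proof requires class numbers with congruence conditions. Funke obtained mock modularity for such sums, taken over definite forms of both signs, by theta lifting [13]. The BPS condition selects one sign, and this is the source of the false term. The mechanism is genus theory, which also produces the unstable terms of Labesse and Langlands [14]; a special case appears in [15]. We give a direct argument.

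**Lemma 2.** *Let $\varphi$ be an $SL(2,\mathbb Z)$-invariant function on integral binary forms, periodic modulo $M'$. Then*
$$h_\varphi=\sum_{T>0 \bmod SL(2,\mathbb Z)}\frac{2\,\varphi(T)}{|\mathrm{Aut}\,T|}\,q^{-\operatorname{disc}T}$$
*is a linear combination of the functions $\mathcal H(n^2\tau+r)$ and false theta series.*

*Proof.* The group $GL(2,\mathbb Z/M')$ acts on forms by $T\mapsto(\det g)^{-1}\,T\circ g$. Both $SL(2)$ and the scalars fix $\varphi$. Decomposing under this action, we may assume that
$$\varphi([ta,b,c/t])=\chi(t)\,\varphi([a,b,c])\tag{1}$$
for all units $t$ modulo $M'$. Here $\chi=\big(\frac{\Delta}{\cdot}\big)$, and $\Delta$ is either 1 or a fundamental discriminant dividing $M'$. Write $T^0_D$ for the principal form of discriminant $D$.

Suppose first that $\Delta=1$. Let $s$ be the greatest common divisor of $M'$ and the content of $T$. Under our action, a form that is primitive at $\ell$ is equivalent over $\mathbb Z_\ell$ to the principal form of the same discriminant. Hence $\varphi(T)=\varphi(sT^0_D)$ with $D=\operatorname{disc}T/s^2$. Möbius inversion gives
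$$h_\varphi=\sum_{se\mid M'}\mu(e)\sum_{d>0}\varphi\big(sT^0_{-e^2d}\big)H(d)\,q^{s^2e^2d}.$$
The factor multiplying $H(d)$ is periodic in $d$, so this is a combination of the $\mathcal H(n^2\tau+r)$.

Now let $\Delta\ne1$. Write $T=s[a,b,c]$, where $[a,b,c]$ is primitive of discriminant $D$, and choose the representative so that $a$ is prime to $M'D$. By (1),
$$\varphi(T)=\chi(a)\,\varphi(sT^0_D).$$
If $\varphi(sT_D^0)\neq0$, then $\chi(a)$ depends only on the class of $[a,b,c]$. By Dirichlet composition it is a character of the class group, so its sum vanishes unless it is trivial. If it is trivial, then $\chi(p)=1$ for almost all primes $p$ split in $\mathbb Q(\sqrt D)$. This forces $\mathbb Q(\sqrt D)=\mathbb Q(\sqrt\Delta)$.

Thus $h_\varphi=0$ for $\Delta>1$. For $\Delta<0$, only the exponents $|\Delta|m^2$ occur, and for these $\chi(a)=1$. Put $\delta=(\Delta^2-\Delta)/4$. The class number formula for quadratic orders gives the coefficient of $q^{|\Delta|m^2}$ as
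$$H(|\Delta|)\sum_{s\mid m}\frac ms\prod_{\ell\mid m/s}\Big(1-\frac{\chi(\ell)}\ell\Big)\,\varphi\big([s,\Delta m,\delta m^2/s]\big).$$

By linearity we may take $\varphi=\prod_\ell\varphi_\ell$, with $\varphi_\ell=1$ for $\ell\nmid M'$. Each factor satisfies (1) with the Hilbert symbol $(\Delta,t)_\ell$ in place of $\chi(t)$. Since $\prod_\ell(\Delta,s)_\ell=1$ for $s>0$, the coefficient equals $H(|\Delta|)\,m\prod_\ell\lambda_\ell(m)$, where
$$\lambda_\ell(m)=\sum_{j=0}^{v}\Big(\frac{(\Delta,\ell)_\ell}{\ell}\Big)^{j}\epsilon_j\;\varphi_\ell\big([\ell^j,\Delta m,\delta m^2/\ell^j]\big).\tag{2}$$
Here $v=\operatorname{ord}_\ell m$, $\epsilon_v=1$, and $\epsilon_j=1-\chi(\ell)/\ell$ for $j<v$.

For $\ell\nmid M'$ the sum telescopes to 1. Suppose instead that $\ell^k$ exactly divides $M'$, with $k\geq 1$. If $v<k$, then (2) depends only on $m$ modulo $\ell^k$. If $v\ge k$, the form in (2) is congruent to $[\ell^j,0,0]$. The terms with $j\ge k$ then telescope to $\varphi_\ell(0)(\chi(\ell)/\ell)^k$ when $\ell\nmid\Delta$. They vanish when $\ell\mid\Delta$, because (1) then forces $\varphi_\ell(0)=0$.

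So $\lambda_\ell$ has period $\ell^k$. It is even, since changing the sign of $m$ replaces the form in (2) by an equivalent one. Hence $h_\varphi$ is a false theta series. ∎

*Proof of Theorem 1.* Passing to a subgroup of finite index with the same $\Gamma_T$ multiplies $\mathcal Z$ by the index. We may therefore assume that $\Gamma=\Gamma(M)\times\Gamma_T$. All weights then equal 2, since $\Gamma(M)$ is torsion free.

Consider pairs consisting of a $\Gamma_T$-orbit of $x$ and a coset $B\,\Gamma(M)$, with $xB\in L^+$. The group $SL(2,\mathbb Z)$ acts freely on these pairs, and its orbits are the duality classes. Counting $\Gamma(M)$-orbits instead only changes the answer by a constant factor. Sorting by $\alpha=B \bmod M$, we obtain
$$\mathcal Z=\kappa\sum_\alpha\Big(\sum_{I\geq1} e_\alpha(I)\,u^I\Big)h_\alpha(\tau),\qquad h_\alpha=\sum_{T>0 \bmod \Gamma(M)}\varphi_{C_\alpha}(T)\,q^{-\operatorname{disc}T}.\tag{3}$$
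Here $\kappa>0$, the set $C_\alpha$ is defined by $x\alpha\in L$, and $e_\alpha(I)$ counts the cosets $B\,\Gamma(M)$ with $B\equiv\alpha$ and $\det B=I$.

By Lemma 1, $\varphi_{C_\alpha}$ is periodic. Summing it over the cosets of $\Gamma(M)$ puts $h_\alpha$ in the form covered by Lemma 2.

For the other factor, each coset $B\,SL(2,\mathbb Z)$ has a unique representative $\left(\begin{smallmatrix}a&b\\0&a'\end{smallmatrix}\right)$ with $a,a'>0$ and $0\le b<a$. Count the $g\in SL(2,\mathbb Z/M)$ that carry it to $\alpha$. This number is periodic modulo $M$ in all three entries, and also has period $a$ in $b$. If $\beta(a,a')$ is its average over $b$, then
$$e_\alpha(I)=\sum_{aa'=I}a\,\beta(a,a').\tag{4}$$
The function $\beta$ is nonnegative, periodic modulo $M$, and even. Even periodic functions are spanned by
$$\mathbf 1_{a'\equiv r}\,e^{2\pi isa/M}+\mathbf 1_{a'\equiv-r}\,e^{-2\pi isa/M}.$$
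For these functions, (4) is the Fourier expansion of Hecke's weight 2 Eisenstein series of level $M$, evaluated at $M\rho$ [16, §4.6]. ∎

It is tempting to discard the torsion and grade by the entropy alone. This destroys the modularity.

**Theorem 2.** *In no $\mathcal N=4$ model is $\mathcal Z_{\rm ent}=\sum_\gamma w(\gamma)\,q^{I^2d}$ a mock modular form of weight 3/2, even after adding false theta series.*

*Proof.* Any sum $f$ of such functions satisfies
$$\limsup_{t\to0}\,t^{3/2}\,|f(a/c+it)|\ll c^{-3/2},\qquad \gcd(a,c)=1.\tag{5}$$
Indeed, false theta series are $O(1/t)$. So is the non-holomorphic part of a completion $\hat f$, which is an Eichler integral of a weight 1/2 form. The invariant function $(\operatorname{Im}\tau)^{3/4}|\hat f|$ is bounded by a constant times the 3/4 power of the height of $\tau$ in the fundamental domain. For small $t$, that height is $1/(c^2t)$.

By (3), $\mathcal Z_{\rm ent}=\kappa\sum_{\alpha,I}e_\alpha(I)\,h_\alpha(I^2\tau)$. Evaluate this at $\tau=\ell^{-2}+it$, for a large prime $\ell\equiv1 \bmod M$.

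We have $e_\alpha(I)\ll\sigma(I)$, the sum of the divisors of $I$, and $h_\alpha(it)\ll t^{-3/2}$. Applying (5) to each $h_\alpha$, the terms with $\ell\nmid I$ contribute at most $O(\ell^{-3})\,t^{-3/2}$ as $t\to0$.

The terms with $\ell\mid I$ are nonnegative. Fix any charge, with data $\alpha$ and $I_0$. Then $\varphi_{C_\alpha}\ge1$ on a whole residue class, so counting reduced forms gives $h_\alpha(it)\gg t^{-3/2}$. By (4), $e_\alpha(\ell I_0)\ge\ell\,e_\alpha(I_0)$. The term with $I=\ell I_0$ is therefore $\gg\ell^{-2}t^{-3/2}$. For large $\ell$ this contradicts (5) with $c=\ell^2$. ∎

## 4 Attractors in CHL models

The $\mathbb Z_N$ CHL model has charge lattice $L=\Lambda_m^*\oplus\Lambda_m$. Writing $U$ for the hyperbolic plane, the lattices we need are as follows [9, 10]. The case $N=1$ is $K3\times T^2$.

| $N$ | $\Lambda_m$ |
|---|---|
| 1 | $U^6\oplus E_8(-1)^2$ |
| 2 | $U^5\oplus U(2)\oplus E_8(-2)$ |
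| 3 | $U^3\oplus U(3)^3\oplus A_2(-1)^2$ |
| 4 | $U^3\oplus U(4)^3\oplus\langle-2\rangle^2$ |
| 5 | $U^3\oplus U(5)^3$ |
| 7 | $U^2\oplus U(7)^2\oplus\left(\begin{smallmatrix}4&1\\1&2\end{smallmatrix}\right)$ |

We take $\Lambda=\Lambda_m^*(N)$, so that the entropy is $\pi I\sqrt d/N$. The discriminant group $A=\Lambda_m^*/\Lambda_m$ carries the form $\mathfrak q(\xi)=N\xi^2/2 \bmod N$. Let $\tilde O\subset O(\Lambda_m)$ be the subgroup acting trivially on $A$. A primitive pair $x$ defines a map $\pi:(\mathbb Z/N)^2\to A$ with $\mathfrak q\circ\pi\equiv T_x \bmod N$.

**Lemma 3.** *For these lattices, the $\tilde O$-orbits of positive definite primitive pairs correspond bijectively to the pairs $(T,\pi)$ with $T>0$ and $\mathfrak q\circ\pi\equiv T \bmod N$.*

*Proof.* For existence, lift the two classes defining $\pi$ to vectors $\xi_1,\xi_2$ orthogonal to $U^2$. In standard bases $e_i,f_i$ of the hyperbolic planes, the pair
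$$(\xi_1+e_1+rf_1,\ \ \xi_2+e_2+sf_1+tf_2)$$
is primitive, and its form is $T_\xi+N[r,s,t]$.

For uniqueness we use Eichler's criterion [17, Prop. 3.3]. In an even lattice containing $U^2$, primitive dual vectors with the same norm and discriminant class are related by an isometry acting trivially on the discriminant group.

Suppose that $N\ne7$, so that $\Lambda_m\supset U^3$. By the criterion we may assume that $x_1=x_1'$, and that this vector is orthogonal to two hyperbolic planes. Put $\Lambda_1=\Lambda_m\cap x_1^\perp$. Orthogonal projection identifies $\Lambda_m^*/\mathbb Zx_1$ with $\Lambda_1^*$. So $x_2$ and $x_2'$ project to primitive vectors of equal norm, and they differ by an element of $\Lambda_1$. Apply the criterion in $\Lambda_1$, and extend the resulting isometry $g$ by fixing $x_1$. Since $(g-1)\Lambda_m^*\subset\Lambda_1$, we have $g\in\tilde O$.

For $N=7$, use Step 2 of Lemma 1 with $\Gamma_T=\tilde O$ and $M=42$. By strong approximation, $K$ contains all local isometries that have determinant and spinor norm 1 and act trivially on $A$.

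At $\ell=2,3$ the lattice is even and unimodular of rank 10. Witt's theorem holds for its primitive sublattices [12], and a hyperbolic plane in $x^\perp$ lets us correct the determinant and spinor norm.

At $\ell=7$, Step 1 applies to $\Lambda'=\Lambda_m\otimes\mathbb Z_7$. Since $-1$ is not a square modulo 7, the four isometries of a summand $U$ realize every determinant and unit spinor norm. They lie in $\tilde O$, so we may use one of them to make the correction. ∎

Now take $\Gamma=\Gamma_0(N)\times O(\Lambda_m)$, the largest subgroup of product form appearing in [10]. The map $O(\Lambda_m)\to O(A)$ is surjective [18, Thm. 1.14.2], so we must classify $\pi$ up to $O(A)$. Define
$$E(\rho)=\sum_{I\ge1}\sigma(I)\,u^I=\frac{1-E_2(\rho)}{24},\qquad \mathcal H_p(\tau)=\sum_{p\mid d}\big(H(d)+pH(d/p^2)\big)\,q^d,$$
where $H$ vanishes at non-integers.

**Theorem 3.** *(a) On $K3\times T^2$, we have $\mathcal Z=E(\rho)\,\mathcal H(\tau)$.*

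*(b) For $N=p=2,3,5,7$,*
$$\mathcal Z=(p+1)E(p\rho)\,\mathcal H(\tau)+\big(E(\rho)+pE(p\rho)\big)\,\mathcal H_p(\tau)+(p+1)E(\rho)\,\mathcal H(p^2\tau).$$

*(c) For $N=4$, the coefficient of $u$ in $\mathcal Z$ is*
$$\sum_{n\ge1}\big(3H(16n)+3H(4n)+12H(n)\big)\,q^{16n}\;-\;\sum_{k\ge1}k\,q^{16k^2}.$$
*This is not a mock modular form of weight 3/2.*

*Proof.* (a) A duality class is a form $T$ together with a sublattice $\mathbb ZQ+\mathbb ZP\subset\mathbb Z^2$ of index $I$, up to equivalence. There are $\sigma(I)$ such sublattices. This part is the generating function for the classification in [8].

(b) Here $A$ is a nondegenerate quadratic space over $\mathbb F_p$ containing two hyperbolic planes. By Witt's theorem, $\pi$ is classified by its kernel $R$. This can be any subspace of the radical of $T \bmod p$ on which $T$ vanishes.

A duality class now consists of $(T,R)$, a sublattice $W$ of index $I$, and a line in $W/pW$ mapping into $R$. The line is the one spanned by $P$.

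There are $(p+1)\sigma(I)$ pairs of a sublattice and a line. The line maps to zero precisely when $pW+\mathbb ZP\subset p\mathbb Z^2$, and this happens for $(p+1)\sigma(I/p)$ pairs. By $SL(2,\mathbb Z)$ symmetry, the other pairs are evenly distributed among the $p+1$ lines of $\mathbb F_p^2$. If $R$ contains $r$ lines, the number of admissible pairs is therefore
$$(p+1)\,\sigma(I/p)+r\big(\sigma(I)-\sigma(I/p)\big).$$

The choice $R=0$ is available for every $T$, and gives the first term. The choice $R=\mathbb F_p^2$ requires $p\mid T$, and gives the last. There are $p+1$ choices of a line $R$ if $p\mid T$, one if $p\mid d$ but $p\nmid T$, and none otherwise. This gives the middle term.

(c) At torsion one, the count runs over forms $T=[a,4b,4c]$ modulo $\Gamma_0(4)$, for which $d=16n$. Each has multiplicity $\nu(a)$, the number of $O(A)$-orbits on which $\mathfrak q=a$. Write the elements of $A=(\mathbb Z/4)^6\oplus(\mathbb Z/2)^2$ as $(v,z)$, so that
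$$\mathfrak q=v_1v_2+v_3v_4+v_5v_6-z_1^2-z_2^2 .$$
Let $\mathfrak b$ be the associated bilinear form. The orbits are as follows.

- An element of order 4 has an odd coordinate $v_i$. After permuting coordinates and changing sign, an Eichler transvection moves it to $(\mathfrak q,1,0,\dots,0)$. This gives one orbit for each value of $\mathfrak q$.
- Zero is an orbit. The nonzero elements of $2A$ form another, since each is twice an element of order 4 with $\mathfrak q=0$.
- The remaining elements are $\xi=(2v,z)$ with $z\neq0$. If $z\cdot\eta$ and $\mathfrak q(v,\eta)$ are both odd, reflection in $(v,\eta)$ takes $\xi$ to $(0,z)$. For $z=(1,0)$ or $(0,1)$ such an $\eta$ always exists, which gives one orbit with $\mathfrak q=3$.
- For $z=(1,1)$, such an $\eta$ exists when $\mathfrak q(v,0)$ is even. When it is odd, we can arrange $\mathfrak q(v,0)=1$ without changing $2v$, and then move $v$ to $(1,1,0,\dots,0)$. The two cases are distinguished by the Arf invariant of $\mathfrak q+\frac12\mathfrak b(\cdot,\xi) \bmod 2$ on $A/A[2]$. This gives two orbits with $\mathfrak q=2$.

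Hence $\big(\nu(0),\nu(1),\nu(2),\nu(3)\big)=(3,1,3,2)$.

An $SL(2,\mathbb Z)$-class of discriminant $-16n$ contributes once for each point of $\mathbb P^1(\mathbb Z/4)$ on which $T$ and its polarization vanish. Completing the square gives three cases:

| Condition on $T$ | Weighted number of classes | Points | $a \bmod 4$ |
|---|---|---|---|
| $4\mid T$ | $H(n)$ | 6 | 0 |
| $2\mid T,\ 4\nmid T$ | $H(4n)-H(n)$ | 2 | 2 |
| $2\nmid T$ | $H(16n)-H(4n)$ | 2 | odd |

For odd $a$ we have $\nu(a)=\frac32-\frac12\big(\frac{-4}{a}\big)$. The terms without the character add up to $3H(16n)+3H(4n)+12H(n)$.

The character contributes $-h_\varphi$, where $\varphi=\big(\frac{-4}{a}\big)$ on the forms in the last row and $\varphi=0$ otherwise. Apply (2) with $\Delta=-4$. It gives $\lambda_2(m)=1$ for even $m$, and $\lambda_2(m)=0$ for odd $m$. Since $H(4)=\frac12$, we get $h_\varphi=\sum_k k\,q^{16k^2}$.

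It remains to show that $\sum_k k\,q^{k^2}$ is not mock modular of weight 3/2. Suppose that it is, and average its completion so that it has period 1. Its shadow has weight 1/2, and so is a combination of unary theta series [19]. The non-holomorphic part therefore has exponents $-tm^2$, with $t$ in a finite set of positive integers.

Choose a prime $\ell$ modulo which every $-t$ is a non-residue. Projecting onto the exponents that are nonzero squares modulo $\ell$ leaves the holomorphic modular form $\sum_{\ell\nmid k}k\,q^{k^2}$. This form is $O(1/\operatorname{Im}\tau)$, so it vanishes at every cusp, and is therefore $O((\operatorname{Im}\tau)^{-3/4})$. But at $\tau=iy$ it is $\gg1/y$ as $y\to0$, a contradiction. ∎

By part (a), the classes counted in [4] make up a fraction $1/(\zeta(2)\zeta(3))$, about one half, of all classes when they are ordered by entropy.

The false term in part (c) is also present for the manifest duality group $\Gamma_1(4)\times\tilde O$. In that case $\nu(a)$ counts elements rather than orbits. The Gauss sum $\sum_\xi i^{\mathfrak q(\xi)}=-128\,i$ shows that $\nu(3)-\nu(1)=128\neq0$.

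## 5 Attractors on Calabi–Yau threefolds

Let $\mathcal M$ be a smooth connected quasi-projective variety carrying a polarized family of Calabi–Yau threefolds, whose Kodaira–Spencer map is an isomorphism. An attractor is a point $z\in\mathcal M$ with a nonzero integral class $\gamma=\Omega+\bar\Omega$, where $\Omega\in H^{3,0}(X_z)$. Its entropy is $S=\pi i\langle\Omega,\bar\Omega\rangle$, with the sign of the intersection form chosen so that $S>0$.

A counting function like that of [4] requires some multiple of some power of $S$ to be integral. For symmetric special geometries, $S^2$ is well known to be a quartic polynomial in the charges [20]. The following converse is related in spirit to the theorem of Friedman and Laza on semi-algebraic period images [21].

**Theorem 4.** *Suppose that there are $k,\kappa>0$ such that $S^k\in\kappa\mathbb Z$ for all attractors in some nonempty open subset of $\mathcal M$. Then the Weil–Petersson metric on $\mathcal M$ is locally symmetric.*

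*Proof.* The map $(z,\Omega)\mapsto\Omega+\bar\Omega$ is a local diffeomorphism to $H^3(X,\mathbb R)$, because $H^3(X,\mathbb C)=F^2\oplus\overline{F^2}$. A local inverse makes $\Phi=S^k/\kappa$ a smooth function on an open cone. It is homogeneous of degree $2k$, and integral at lattice points.

Fix an integer $m>2k$, a lattice point $\gamma$ of the cone, and a lattice vector $v$. As $n\to\infty$, the $m$-th difference of $\Phi$ at $n\gamma$ in the direction $v$ is
$$n^{2k-m}\big(\partial_v^m\Phi(\gamma)+o(1)\big).$$
This is an integer tending to zero, so it eventually vanishes. Hence $\partial_v^m\Phi(\gamma)=0$. By homogeneity and density, $\Phi$ is a polynomial.

By analytic continuation, $\kappa\,\Phi(\Omega+\bar\Omega)=S^k$ holds over the whole universal cover of $\mathcal M$. So $\Phi$ is invariant under monodromy. The theorem of the fixed part says that the Hodge components of a global flat section are flat [22, Thm. 7.22]. Thus the Hodge components $\Phi_j$ of $\Phi$ are constant polynomials.

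The Hodge circle at $z$ rotates the phase of $\Omega$ and leaves $S$ unchanged. So each $\Phi_j$ of nonzero weight vanishes on all the vectors $\Omega+\bar\Omega$. These fill an open set, so $\Phi_j=0$. Therefore the Weil operator $C_z$ preserves $\Phi$, for every $z$.

Griffiths transversality gives $\langle\Omega,d\Omega\rangle=0$, and hence
$$dS=\pi i\,\langle d\gamma,\ \bar\Omega-\Omega\rangle .$$
So $\Omega$ is determined by $\gamma$ and $dS$. The real symplectic map $C_z$ preserves $S$, and it preserves the line $H^{3,0}(X_z)$. It must therefore preserve the germ at $z$ of the period image in $\mathbb P H^3(X,\mathbb C)$. It also preserves the Kähler potential $-\log i\langle\Omega,\bar\Omega\rangle$, and acts by $-1$ on $T_z\mathcal M=\operatorname{Hom}(H^{3,0},H^{2,1})$. Thus the geodesic reflection at every point is an isometry. ∎

The mirror quintic, for example, has unbounded curvature near its conifold point [23]. No power of its entropies can serve as the exponents of a $q$-series.

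Several questions remain. The shadow of a mock modular form often has a physical origin in a continuum of states, and it would be interesting to find a comparable explanation for the false theta function of the $\mathbb Z_4$ model. It would also be interesting to know whether the two variables of $\mathcal Z$, and its weights $2$ and $3/2$, arise from a single partition function.
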